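\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\ce}{\mathrm{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Invariant manifolds for RDEs]{Invariant manifolds for rough differential equations: sharp moment conditions and optimal size}
\author{Claude}
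\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stable, unstable, and center manifolds, in continuous time, around random stationary points of equations driven by $\gamma$-H\"older rough paths, for every $\gamma\in(0,1]$. For bounded coefficients, a moment of order $1/\gamma$ of the driver suffices. If the linearization satisfies the hypothesis of the multiplicative ergodic theorem, a logarithmic moment suffices. Neither condition can be weakened. For fractional Brownian motion with $H>\frac14$ and a deterministic equilibrium, we also estimate the size of the manifolds: their radius is less than $e^{-x}$ with probability at most $C\exp(-cx^{\min\{1,2-2H\}})$. This exponent is optimal for every $H$.
\end{abstract}
\maketitle

\section*{Introduction}

When the rough path $\X$ has stationary increments, the rough differential equation (RDE)
\begin{equation}\label{RDE}
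\d Z_t=V(Z_t)\,\d\X_t+V_0(Z_t)\,\d t,\qquad Z_t\in\R^m,
\end{equation}
generates a random dynamical system \cite{BRS17}. Near a stationary point $Y$, one expects the Oseledets spaces of the linearization to be tangent to invariant manifolds of the flow. Such results go back to Ruelle \cite{Rue79}; see also \cite{Arn98}. Mohammed and Scheutzow \cite{MS99} treated semimartingale noise, and Neam\c{t}u and Kuehn \cite{NK21} constructed center manifolds for RDEs at an equilibrium.

Our starting point is the work of Ghani Varzaneh and Riedel \cite{GVR}, who obtained stable, unstable, and center manifolds for \eqref{RDE}. They assume that $\X$ is $\gamma$-H\"older with $\gamma>\frac14$, that $V$ has more than $1+1/\gamma$ bounded derivatives, that the drift and the solutions obey polynomial bounds, and that $\X$ and $Y$ have moments of all orders. Their manifolds belong to a time discretization of the flow, with weaker statements in continuous time, and the radius is only shown not to decay exponentially along the orbit of the noise. Theorems of this type have since been proved for controlled drivers \cite{GL26} and singular SPDEs \cite{GV26}. Stability criteria that avoid the full linearization are given in \cite{DHC24}.

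We weaken these hypotheses and strengthen the conclusion.
\begin{itemize}
\item Theorem \ref{main} holds for every $\gamma\in(0,1]$, as was expected in \cite{GVR}. The field $V$ needs only $\kappa>1/\gamma$ derivatives. The coefficients may be unbounded, and solutions other than $Y$ may explode. The manifolds are embedded discs, invariant for real times. In particular, the center manifold is locally invariant under the flow itself.
\item For bounded coefficients, $\E\|\X\|_\gamma^{1/\gamma}<\infty$ is enough, with no condition on $Y$. If the linearization is log-integrable and the coefficients grow polynomially, logarithmic moments are enough. Both conditions on $\X$ are sharp (Theorem \ref{sharp}).
\item For fractional Brownian motion and a deterministic equilibrium, Theorem \ref{size} gives the optimal tail exponent for the radius. Along the orbit of the noise, the logarithm of the inverse radius is then bounded by a power of $\log|t|$, instead of $o(|t|)$. The proof rests on a two-sided large deviation bound for all Lyapunov exponents, which needs no irreducibility assumption. We know of no earlier estimate of this kind for fractional noise. The theorem fails for general random stationary points (Example \ref{norate}).
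\end{itemize}

The bound in \cite{GVR} for the nonlinear part of the flow is exponential in $\|\X\|_\gamma$. We replace it by a bound that is polynomial in $\|\X\|_\gamma$ and in the norm of the linearization. To work in continuous time, we use an averaged change of coordinates. This device is classical in linearization theory \cite{Ste57}; see \cite{IL02} for conjugacies of stochastic flows. Lyapunov norms and the Lyapunov--Perron method are used in their standard form.

Section \ref{sec1} contains the pathwise estimates. Section \ref{sec2} contains the invariant manifold theorem and the sharpness of its hypotheses. Section \ref{sec3} treats the size of the manifolds and ends with examples.

\subsection*{Preliminaries and notation}
\begin{itemize}
\item We write $|\cdot|$ for Euclidean and operator norms, and $B(y,R)$ for open balls. Constants $C,c>0$ may change from line to line.
\item For non-integer $\alpha>1$ put $J_\alpha=\{1,\dots,\lfloor\alpha\rfloor,\alpha\}$. Let $[f]_j=\sup|D^jf|$ for integer $j$, and let $[f]_\alpha$ be the $(\alpha-\lfloor\alpha\rfloor)$-H\"older seminorm of $D^{\lfloor\alpha\rfloor}f$. The norm $\|f\|_{C^\alpha}$ is the maximum of $\sup|f|$ and of the $[f]_j$, $j\in J_\alpha$. All domains are convex.
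\item The chain rule gives the following bounds, where $j$ runs through $J_\alpha$:
\begin{align}
\max_j[f\circ g]_j&\le C_M\max_j[f]_j\,\max_j[g]_j&&\text{if }\max_j[g]_j\le M,\label{chain}\\
\|f\circ g\|_{C^\alpha}&\le(1+C_M\|g-\id\|_{C^\alpha})\|f\|_{C^\alpha}&&\text{if }\|g-\id\|_{C^\alpha}\le M.\label{chain2}
\end{align}
\item Rough paths are weakly geometric, over $\R^d$, and $\|\X\|_{\gamma,I}$ is the homogeneous H\"older norm on $I$. The coordinate of the signature indexed by a word $w$ is $X^w_{s,t}$. Solutions are understood as in \cite[Chapter 12]{FV10}. A condition on a solution at time $t$ includes its existence up to that time.
\end{itemize}

\section{Rough differential equations}\label{sec1}

The following is assumed throughout the paper.

\begin{assumption}\label{reg}
The path $\X$ is a $\gamma$-H\"older rough path with $\gamma\in(0,1]$. The field $V$ is locally $C^\kappa$ and $V_0$ is locally $C^r$, where $\kappa$ and $r$ are not integers and
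\[
\kappa>1/\gamma,\qquad 1<r<\kappa+1-1/\gamma .
\]
We put $\delta=\min\{1,r-1\}$.
\end{assumption}

By \cite[Chapter 12]{FV10} and localization, \eqref{RDE} has a unique continuous local flow $\phi_{s,t}$ in both time directions.

\subsection{The flow on short intervals}
For regularity of the flow under minimal assumptions when $\gamma>\frac13$, see \cite{CL18}. We include a proof that covers all $\gamma$ and the drift. It adapts the dyadic argument of Davie \cite{Dav07} and Bailleul \cite{Bai15}.

\begin{lemma}\label{short}
There is $c>0$, depending only on $\gamma,\kappa,r,m,d$, with the following property. If $s,t$ lie in an interval $I$ and
\[
|t-s|\Big(\big(\|V\|_{C^\kappa(\R^m)}\|\X\|_{\gamma,I}\big)^{1/\gamma}+\|V_0\|_{C^r(\R^m)}\Big)\le c,
\]
then $\|\phi_{s,t}-\id\|_{C^r}\le\frac18$.
\end{lemma}

\begin{proof}
By time reversal, dilation of $\X$, and a linear time change, we may assume that $s<t$, that the three norms are at most $1$, and that $I$ has length at most $c$. The rough path is a uniform limit of lifts of Lipschitz paths with bounded $\gamma$-H\"older norms, and the flows converge pointwise \cite[Chapters 8 and 12]{FV10}. Bounds in $C^r$ pass to pointwise limits. We may therefore assume that $X$ is Lipschitz and, after mollification, that $V,V_0\in C_b^\infty$. The constants $C$ below do not depend on this extra regularity.

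Put $h=(t-s)^\gamma$ and $V_w=V_{i_1}\cdots V_{i_j}\id$ for $w=i_1\cdots i_j$. For $|w|\le\lfloor\kappa\rfloor+1$ we have $\|V_w\|_{C^{\kappa+1-|w|}}\le C$ and $|X^w_{s,t}|\le Ch^{|w|}$. The Euler estimate \cite[Corollary 10.15]{FV10} states that the flow $\phi^0$ without drift satisfies
\[
\Big\|\phi^0_{s,t}-\id-\sum_{1\le|w|\le\lfloor\kappa\rfloor+1}V_wX^w_{s,t}\Big\|_\infty\le Ch^{\kappa+1}.
\]
Let $\vartheta\in C_c^\infty(\R^m)$ have integral $1$ and vanishing moments of orders $1,\dots,\lfloor\kappa\rfloor$. Put $\vartheta_h=h^{-m}\vartheta(\cdot/h)$ and
\[
\mathcal E_{s,t}=\id+\sum_{1\le|w|\le\lfloor\kappa\rfloor+1}(\vartheta_h*V_w)X^w_{s,t}.
\]
For non-integer $a\le\kappa$ and $\alpha$, one has $\|\vartheta_h*f-f\|_\infty\le Ch^a\|f\|_{C^a}$ and $\|\vartheta_h*f\|_{C^\alpha}\le Ch^{-(\alpha-a)^+}\|f\|_{C^a}$. Consequently
\begin{equation}\label{euler}
\|\phi^0_{s,t}-\mathcal E_{s,t}\|_\infty\le Ch^{\kappa+1},\qquad
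\|\mathcal E_{s,t}-\id\|_{C^\alpha}\le Ch^{\min\{1,\kappa+1-\alpha\}}\quad(\alpha=r,\ r+1,\ \kappa+1).
\end{equation}
Let $u=(s+t)/2$ and $\Delta=\mathcal E_{u,t}\circ\mathcal E_{s,u}-\mathcal E_{s,t}$. The flow property of $\phi^0$ and \eqref{euler} give $\|\Delta\|_\infty\le Ch^{\kappa+1}$ and $\|\Delta\|_{C^{\kappa+1}}\le C$. By interpolation, $\|\Delta\|_{C^r}\le Ch^{\kappa+1-r}$.

Now set $R_{s,t}=\phi_{s,t}-\mathcal E_{s,t}$ and $a(\tau)=\sup_{t-s=\tau}\|R_{s,t}\|_{C^r}$. The flow property of $\phi$ reads
\[
R_{s,t}=\Delta+R_{u,t}\circ\phi_{s,u}+R_{s,u}+\int_0^1D(\mathcal E_{u,t}-\id)(\mathcal E_{s,u}+\lambda R_{s,u})\,\d\lambda\;R_{s,u}.
\]
If $a(\tau/2)\le1$, then \eqref{chain2} and \eqref{euler} yield
\[
a(\tau)\le2\big(1+C\tau^{\gamma\min\{1,\kappa-r\}}+Ca(\tau/2)\big)a(\tau/2)+C\tau^{\gamma(\kappa+1-r)}.
\]
Here $\kappa>r$ and $\gamma(\kappa+1-r)>1$. Thus $b(\tau)=a(\tau)/\tau$ satisfies $b(\tau)\le b(\tau/2)+C\tau^\sigma$ whenever $b(\tau/2)\le3$, for some $\sigma>0$.

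Because the data are regular, $R_{s,t}=(t-s)V_0+o(t-s)$ in $C^r$, uniformly in $s$. Hence $b(2^{-j}\tau)\le2$ for large $j$. Downward induction on $j$ gives $b(\tau)\le2+C\tau^\sigma\le3$ if $c$ is small. Therefore $\|\phi_{s,t}-\id\|_{C^r}\le3c+Cc^\gamma\le\frac18$.
\end{proof}

\subsection{A polynomial bound for the nonlinear flow}
Let $y$ be a solution on $[0,1]$ and let $\psi_{s,t}=D\phi_{s,t}(y_s)$. Define
\begin{equation}\label{LP}
\begin{aligned}
\Lambda&=\Big(2+\sup_{t\in[0,1]}\|V\|_{C^\kappa(B(y_t,1))}\Big)^{1/\gamma}\big(1+\|\X\|_{\gamma,[0,1]}\big)^{1/\gamma}+\sup_{t\in[0,1]}\|V_0\|_{C^r(B(y_t,1))},\\
\Psi&=\sup_{s,t\in[0,1]}|\psi_{s,t}|.
\end{aligned}
\end{equation}
Note that $\Lambda\ge2$ and $\Psi\ge1$.

\begin{proposition}\label{poly}
We have $\log\Psi\le C\Lambda$. For $s,t\in[0,1]$, the map $v\mapsto\phi_{s,t}(y_s+v)-y_t$ is defined on $B(0,(\Lambda\Psi)^{-C})$, and its $C^r$-norm there is at most $(\Lambda\Psi)^C$. The constant depends only on $\gamma,\kappa,r,m,d$.
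\end{proposition}

\begin{proof}
Take equally spaced times $s=t_0,\dots,t_n=t$, with $n=\lceil C\Lambda\rceil$. On the $j$th interval, multiply the coefficients by a cut-off that equals $1$ on $B(y_{t_j},\frac12)$ and is supported in $B(y_{t_j},1)$. Lemma \ref{short} applies, and solutions starting in $B(y_{t_j},\frac14)$ do not see the cut-off. Hence
\[
f_j(v)=\phi_{t_j,t_{j+1}}(y_{t_j}+v)-y_{t_{j+1}}
\]
is defined on $B(0,\frac14)$, with $[f_j-\id]_i\le\frac18$ for $i\in J_r$. In particular $|\psi_{s,t}|\le(9/8)^n$, which is the first claim.

For $\lambda\le\frac18$ put $Q_j(u)=\lambda^{-1}f_j(\lambda u)-Df_j(0)u$. This map vanishes at $0$ together with its derivative, so $\|Q_j\|_{C^r(B(0,2))}\le C\lambda^\delta$. On $B(0,1)$ define $g_k(u)=\lambda^{-1}f_{k-1}\circ\dots\circ f_0(\lambda u/\Psi)$. As long as these maps are defined,
\[
g_k=\Psi^{-1}\psi_{t_0,t_k}+\sum_{j<k}\psi_{t_{j+1},t_k}\,Q_j\circ g_j .
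\]
If $\|g_j\|_{C^r}<2$ for all $j<k$, then $g_k$ is defined and $\|g_k\|_{C^r}\le1+C_1n\Psi\lambda^\delta$, where we may take $C_1\ge4$. The choice $\lambda=(2C_1n\Psi)^{-1/\delta}$ closes the induction. Undoing the scaling in $g_n$ proves the second claim.
\end{proof}

\section{Invariant manifolds and stability}\label{sec2}

Let $(\theta_t)_{t\in\R}$ be an ergodic measure-preserving flow on $(\Omega,\mathcal F,\P)$. Let $\X$ be a rough path cocycle, that is, $\X_{s,s+t}(\omega)=\X_{0,t}(\theta_s\omega)$. We write $\varphi^t_\omega$ for the local flow from time $0$ to time $t$. A \emph{stationary point} is a random variable $Y$ such that $t\mapsto Y_{\theta_t\omega}$ solves \eqref{RDE} on $\R$. Its linearization is the cocycle $\psi^t_\omega=D\varphi^t_\omega(Y_\omega)$.

Define $\Lambda(\omega)$ and $\Psi(\omega)$ by \eqref{LP} with $y_t=Y_{\theta_t\omega}$. A positive random variable $L$ is \emph{tempered} if almost surely $\log L(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$.

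\begin{assumption}\label{ass}
$\E\log\Psi<\infty$, and $\Lambda$ is tempered.
\end{assumption}

The first condition is the usual hypothesis of the multiplicative ergodic theorem.

\begin{remark}\label{moments}
For $s\in[0,1]$ we have $\Lambda(\theta_s\omega)\le(\Lambda(\omega)\Lambda(\theta_1\omega))^C$, and likewise for $\Psi$. By the Borel--Cantelli lemma, each of them is tempered if its logarithm is integrable. Together with Proposition \ref{poly}, this shows that each of the following implies Assumption \ref{ass}.
\begin{itemize}
\item[(a)] $\E\Lambda<\infty$. For $V\in C_b^\kappa$ and $V_0\in C_b^r$, this just means $\E\|\X\|_{\gamma,[0,1]}^{1/\gamma}<\infty$. It also holds under the hypotheses of \cite{GVR}, with $r$ close to $1$.
\item[(b)] $\E\log\Psi<\infty$, the local norms of $V$ and $V_0$ grow polynomially, and $\|\X\|_{\gamma,[0,1]}$ and $\sup_{t\in[0,1]}|Y_{\theta_t\omega}|$ have finite logarithmic moments.
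\end{itemize}
\end{remark}

\subsection{Invariant manifolds}
The multiplicative ergodic theorem \cite[Theorem 3.4.11]{Arn98} provides exponents $\mu_1>\dots>\mu_k$ and, on an invariant set of full measure, a $\psi$-invariant splitting $\R^m=\bigoplus_iE^i_\omega$. It satisfies $t^{-1}\log|\psi^t_\omega v|\to\mu_i$ as $t\to\pm\infty$ for $0\neq v\in E^i_\omega$. Let $\pi^i_\omega$ be the associated projections. For $\eps>0$,
\[
K_\eps(\omega)=\max_i\sup_{t\in\R}e^{-\mu_it-\eps|t|}\,|\psi^t_\omega\pi^i_\omega|
\]
is finite and at least $1$. It is also tempered. Indeed, the cocycle property gives
\begin{equation}\label{Kshift}
|\log K_\eps(\theta_s\omega)-\log K_\eps(\omega)|\le C+\log\Psi(\omega),\qquad s\in[0,1].
\end{equation}
So $n^{-1}\log K_\eps(\theta_n\omega)$ converges almost surely by Birkhoff's theorem, and its limit in probability is $0$.

Let $E^\st$, $E^\un$, and $E^\ce$ be the sums of the $E^i$ with $\mu_i<0$, $\mu_i>0$, and $\mu_i=0$, respectively. Denote their projections by $\pi^\st,\pi^\un,\pi^\ce$. With $\min\emptyset=\infty$, put
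\[
g^\st=\min_{\mu_i<0}|\mu_i|,\qquad g^\un=\min_{\mu_i>0}\mu_i,\qquad g^\ce=\min\{g^\st,g^\un\}/r .
\]

\begin{theorem}[Stable, unstable, and center manifolds]\label{main}
Let Assumption \ref{ass} hold. Fix $*\in\{\st,\un,\ce\}$ with $E^*\ne\{0\}$, and let $0<\nu<g^*$. There is a tempered random variable $\rho\in(0,1]$ and, for $\omega$ in an invariant set of full measure, a $C^r$-embedding $e_\omega\colon D_\omega\to\R^m$ of an open ellipsoid $D_\omega\subset E^*_\omega$, such that $W^*(\omega)=e_\omega(D_\omega)$ has the following properties.
\begin{itemize}
\item[(i)] We have $e_\omega(0)=Y_\omega$, and $De_\omega(0)$ is the inclusion $\iota\colon E^*_\omega\to\R^m$. The set $D_\omega$ contains the ball of $E^*_\omega$ with center $0$ and radius $\rho(\omega)$. On this ball, $|De_\omega-\iota|\le\frac12$ and $\|e_\omega-Y_\omega\|_{C^r}\le1/\rho(\omega)$.
\item[(ii)] If $*=\st$, then $\varphi^t_\omega(W^\st(\omega))\subset W^\st(\theta_t\omega)$ for every real $t\ge0$, and
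\[
\Big\{z:\sup_{t\ge0}e^{\nu t}|\varphi^t_\omega(z)-Y_{\theta_t\omega}|<\rho(\omega)\Big\}\subset W^\st(\omega)\subset\Big\{z:\sup_{t\ge0}e^{\nu t}|\varphi^t_\omega(z)-Y_{\theta_t\omega}|\le4\Big\}.
\]
Moreover,
\[
\limsup_{t\to\infty}\frac1t\log\operatorname{Lip}\big(\varphi^t_\omega|_{W^\st(\omega)}\big)\le-g^\st .
\]
A point $z\in\R^m$ satisfies $\limsup_{t\to\infty}t^{-1}\log|\varphi^t_\omega(z)-Y_{\theta_t\omega}|<0$ if and only if $\varphi^t_\omega(z)\in W^\st(\theta_t\omega)$ for some $t\ge0$.
\item[(iii)] If $*=\un$, the statements of \textup{(ii)} hold with $\varphi^{-t},\theta_{-t},W^\un,g^\un$ in place of $\varphi^t,\theta_t,W^\st,g^\st$.
\item[(iv)] Let $*=\ce$ and $t\in\R$. If $z\in W^\ce(\omega)$ and $|\varphi^s_\omega(z)-Y_{\theta_s\omega}|<\rho(\theta_s\omega)$ for all $s$ between $0$ and $t$, then $\varphi^t_\omega(z)\in W^\ce(\theta_t\omega)$. Every $z\in\R^m$ that satisfies this inequality for all $s\in\R$ belongs to $W^\ce(\omega)$.
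\end{itemize}
For suitable constants $\eps,N,C>0$ one can take
\begin{equation}\label{radius}
\rho=\ell^{-C},\qquad \ell(\omega)=\sup_{t\in\R}e^{-\eps|t|}L(\theta_t\omega)^N,\qquad L=\Lambda\Psi K_\eps .
\end{equation}
\end{theorem}

\begin{proof}
A subscript $t$ on an object that depends on $\omega$ means evaluation at $\theta_t\omega$. Also $\psi_{s,t}=\psi^{t-s}_{\theta_s\omega}$. All constants are deterministic unless stated otherwise. Choose $\eps>0$ with $4\eps\le\min\{\nu,g^*-\nu\}$.

\smallskip
\emph{Step 1: removing the rough nonlinearity.} Put $\chi^s_\omega(v)=\varphi^s_\omega(Y_\omega+v)-Y_{\theta_s\omega}$ and
\[
\Gamma_\omega=\int_0^1(\psi^s_\omega)^{-1}\chi^s_\omega\,\d s,\qquad G_\omega=(\psi^1_\omega)^{-1}\chi^1_\omega-\id .
\]
By Proposition \ref{poly}, the maps $\Gamma_\omega-\id$ and $G_\omega$ are defined on $B(0,L^{-C})$ and have $C^r$-norm at most $L^C$. Both vanish at $0$ together with their first derivatives.

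Suppose that $Y_t+v_t$ solves \eqref{RDE} and that $v_t$ stays in these balls. By the cocycle property, $w_t=\Gamma_t(v_t)$ satisfies $\psi_{t,0}w_t=\int_t^{t+1}\psi_{s,0}v_s\,\d s$. Therefore
\begin{equation}\label{avg}
\frac{\d}{\d t}(\psi_{t,0}w_t)=\psi_{t+1,0}v_{t+1}-\psi_{t,0}v_t=\psi_{t,0}G_t(v_t).
\end{equation}

\emph{Step 2: adapted norms.} The Hilbert norm given by
\[
|v|_\omega^2=\sum_i\int_\R e^{-2\mu_it-4\eps|t|}|\psi^t_\omega\pi^i_\omega v|^2\,\d t
\]
makes the spaces $E^i_\omega$ orthogonal and satisfies $L^{-C}|v|\le|v|_\omega\le L^C|v|$. Define $\ell$ by \eqref{radius}. It is measurable because $t\mapsto L(\theta_t\omega)$ is lower semicontinuous. It is tempered because $L$ is, and $\ell_t\le e^{\eps|t|}\ell_0$. For large $N$, the norm $\|v\|_\omega=\ell(\omega)|v|_\omega$ satisfies
\begin{equation}\label{norms}
|v|\le\|v\|_\omega\le\ell(\omega)^2|v|,\qquad\|\psi_{s,t}\pi^i_sv\|_t\le e^{\mu_i(t-s)+3\eps|t-s|}\|\pi^i_sv\|_s .
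\end{equation}
Until Step 5, derivatives and H\"older seminorms are measured in these norms.

On the ball $\|v\|_\omega<10$, the $C^r$-norms of $\Gamma_\omega-\id$ and $G_\omega$ are at most $L^C\ell^{-\delta}\le L^{C-N\delta}$. Since $L\ge2$, this is as small as we wish once $N$ is large. In particular $\Gamma_\omega^{-1}$ is defined on the ball of radius $8$. Fix a smooth function $\zeta$ equal to $1$ on $[0,5]$ and to $0$ on $[6,\infty)$, and set
\[
F_\omega(w)=\zeta(\|w\|_\omega)\,G_\omega(\Gamma_\omega^{-1}(w)).
\]
Given a small $\eta>0$, we choose $N$ so that $\|F_\omega\|_{C^r}\le\eta$ and $\|\Gamma^{\pm1}_\omega-\id\|_{C^r}\le\eta$ on the respective domains. The equation
\begin{equation}\label{cut}
w_t=\psi_{s,t}w_s+\int_s^t\psi_{u,t}F_u(w_u)\,\d u
\end{equation}
is an ordinary differential equation for $\psi_{t,0}w_t$, with a continuous right-hand side that is Lipschitz in space. It has a global flow. By \eqref{avg} and uniqueness, on any time interval the relation $w_t=\Gamma_t(v_t)$ identifies the solutions of \eqref{cut} with $\|w_t\|_t<5$ with the solutions $Y_t+v_t$ of \eqref{RDE} that stay in the corresponding neighborhoods of $Y_t$.

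\smallskip
\emph{Step 3: the manifolds of \eqref{cut}.} Equation \eqref{cut} and the bounds \eqref{norms} are symmetric under time reversal, so we omit the case $*=\un$. Let $(\mathbb T,b)=([0,\infty),-\nu)$ if $*=\st$, and $(\mathbb T,b)=(\R,\nu)$ if $*=\ce$. Put $b_j=\max\{b,jb\}$ for $j\in J_r$.

Let $\tau_i=0$ if $E^i\subset E^*$. For the other indices, let $\tau_i=+\infty$ if $\mu_i\ge0$ and $\tau_i=-\infty$ if $\mu_i<0$. Define
\[
(\mathcal Gf)_t=\sum_i\int_{\tau_i}^t\psi_{s,t}\pi^i_sf_s\,\d s,\qquad t\in\mathbb T .
\]
By \eqref{norms} and the choice of $\eps$, for $a\in[b,b_r]$ the operator $\mathcal G$ has norm at most $k/\eps$ with respect to the norm $\sup_{t\in\mathbb T}e^{-a|t|}\|f_t\|_t$. Also $\|\psi_{0,t}\xi\|_t\le e^{b|t|}\|\xi\|_0$ for $\xi\in E^*_\omega$ and $t\in\mathbb T$.

Let $\mathcal M_\omega$ be the set of initial values of those solutions of \eqref{cut} for which $\sup_{t\in\mathbb T}e^{-b|t|}\|w_t\|_t<\infty$. By definition, the flow of \eqref{cut} maps $\mathcal M_\omega$ into $\mathcal M_{\theta_t\omega}$ for $t\in\mathbb T$. Project \eqref{cut} onto $E^i$ and let $s\to\tau_i$. This shows that such solutions with $\pi^*w_0=\xi$ are exactly the solutions, with the same growth bound, of
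\begin{equation}\label{fix}
w_t=\psi_{0,t}\xi+(\mathcal GF(w))_t .
\end{equation}
For small $\eta$ the right-hand side is a contraction. Denote its fixed point by $w_t(\xi)$.

We claim that the Picard iterates, started at $0$ and viewed as functions of $\xi\in E^*_\omega$, satisfy
\begin{equation}\label{picard}
[w_t]_j\le2e^{b_j|t|},\qquad j\in J_r,\quad t\in\mathbb T .
\end{equation}
If one iterate satisfies \eqref{picard}, then $[F_t\circ w_t]_j\le C\eta e^{b_j|t|}$. For $b<0$ this is \eqref{chain}. For $b>0$, apply \eqref{chain} to $\xi\mapsto w_t(e^{-b|t|}\xi)$. Applying $\mathcal G$ gives \eqref{picard} for the next iterate, provided $C\eta k/\eps\le1$.

By the Arzel\`a--Ascoli theorem, the fixed point is $C^r$ and satisfies \eqref{picard}, and the first derivatives converge. Since $F_t(0)=0$ and $DF_t(0)=0$, we obtain
\[
w_0(0)=0,\qquad Dw_0(0)=\iota,\qquad[w_0-\iota]_j\le C\eta k/\eps\quad(j\in J_r).
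\]
Thus $\mathcal M_\omega=w_0(E^*_\omega)$ is a graph, on which $\|w\|_\omega\le2\|\pi^*w\|_\omega$. We define
\[
D_\omega=\{\xi\in E^*_\omega:\|\xi\|_\omega<1\},\qquad e_\omega(\xi)=Y_\omega+\Gamma_\omega^{-1}(w_0(\xi)).
\]
For small $\eta$ this is an embedding. All objects are measurable in $\omega$ by construction.

\smallskip
\emph{Step 4: the exact rate.} Let $*=\st$. Suppose that $w,w'$ solve \eqref{cut} on $[0,\infty)$, and that for some $a>0$ and $0<\alpha<g^\st$,
\[
\|w_t\|_t+\|w'_t\|_t\le Me^{-at},\qquad|w_t-w'_t|\le Ae^{-\alpha t}.
\]
We claim that for every $\alpha'<g^\st$,
\begin{equation}\label{boot}
|w_t-w'_t|\le C(\omega,M,a,\alpha,\alpha')\,Ae^{-\alpha't}.
\end{equation}
Put $f_t=F_t(w_t)-F_t(w'_t)$. Since $DF_t(0)=0$, we have $|f_t|\le CM^\delta\ell_t^2Ae^{-(\alpha+a\delta)t}$. For every $\eps'>0$,
\[
|\psi_{s,t}\pi^i_s|\le K_{\eps'}(\theta_s\omega)\,e^{\mu_i(t-s)+\eps'|t-s|},
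\]
and $K_{\eps'}$ and $\ell$ are tempered. Hence $\psi_{s,t}\pi^i_s(w_s-w'_s)\to0$ as $s\to\infty$ whenever $\mu_i\ge0$. It follows that
\[
w_t-w'_t=\psi_{0,t}\pi^\st(w_0-w_0')+(\mathcal Gf)_t .
\]
The same bounds then give \eqref{boot} for $\alpha'<\min\{g^\st,\alpha+a\delta\}$. Finitely many repetitions prove the claim.

\smallskip
\emph{Step 5: conclusion.} By \eqref{norms}, the Euclidean $C^r$-norm of $e_\omega-Y_\omega$ on $D_\omega$ is at most $C\ell^{2r}$. Hence $|De_\omega(\xi)-\iota|\le C\ell^{2r}|\xi|^\delta$. So (i) holds for $\rho=\ell^{-C}$ with $C$ large, and we may also assume $\rho\le\ell^{-2}/2$. Then $|v|<\rho(\omega)$ implies $\|\Gamma_\omega(v)\|_\omega<1$. Statement (iv) now follows from the correspondence in Step 2 and from the definition and invariance of $\mathcal M$.

Let $*=\st$ and $\xi\in D_\omega$. By \eqref{picard}, $\|w_t(\xi)\|_t\le2e^{-\nu t}$. So this solution corresponds to a solution of \eqref{RDE}, and the right-hand inclusion in (ii) follows. The function $u(t)=\|\pi^\st_tw_t(\xi)\|_t$ satisfies
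\[
u(t)\le e^{-(g^\st-3\eps)t}u(0)+2\eta\int_0^te^{-(g^\st-3\eps)(t-s)}u(s)\,\d s .
\]
Gronwall's lemma gives $u(t)\le u(0)<1$ for small $\eta$, which is forward invariance. The Lipschitz estimate follows from \eqref{boot} with $M=4$, $a=\alpha=\nu$, and $A=2\|\xi-\xi'\|_\omega$, because $\ell$ is tempered.

Conversely, let $Y_t+v_t$ be a solution for which $v_t$ decays exponentially. Then $\|v_t\|_t$ also decays exponentially, so $\|\Gamma_t(v_t)\|_t<1$ for all $t$ beyond some $T\geq0$. Apply \eqref{boot} at $\theta_T\omega$, with $w'=0$ and $\alpha'>\nu$. It gives $\Gamma_T(v_T)\in\mathcal M_{\theta_T\omega}$, and hence $Y_T+v_T\in W^\st(\theta_T\omega)$. If $\sup_{t\geq0}e^{\nu t}|v_t|<\rho(\omega)$, then $\|v_t\|_t\le\frac12e^{(2\eps-\nu)t}$, and we can take $T=0$. This proves the remaining assertions of (ii).
\end{proof}

\subsection{Exponential stability}

\begin{corollary}\label{stab}
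Let Assumption \ref{ass} hold and let $\mu_1<-\nu<0$. With $\rho$ as in Theorem \ref{main}, almost surely
\[
|z-Y_\omega|<\rho(\omega)/2\quad\Longrightarrow\quad|\varphi^t_\omega(z)-Y_{\theta_t\omega}|\le4e^{-\nu t}\quad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
Here $E^\st=\R^m$. By (i) and the inverse function theorem, $W^\st(\omega)$ contains $B(Y_\omega,\rho(\omega)/2)$. Now use (ii).
\end{proof}

The next theorem shows that neither moment condition on $\X$ in Remark \ref{moments} can be weakened. Part (a) is a stationary version of Perron's effect \cite{Per30}. Part (b) is based on a divergent perpetuity. Related counterexamples for discrete-time systems appear in \cite{SV17}.

\begin{theorem}[Sharpness]\label{sharp}
Let $\gamma\in(0,1]$ and let $\Phi\colon[0,\infty)\to[0,\infty)$ be increasing. In each of the following cases there are an ergodic rough path cocycle with $\E\,\Phi(\|\X\|_{\gamma,[0,1]}^{1/\gamma})<\infty$, coefficients $V,V_0\in C_c^\infty$, and a bounded stationary point $Y$ with the stated property.
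\begin{itemize}
\item[(a)] If $\Phi(x)=o(x)$, then $t^{-1}\log|\psi^t_\omega|\to-1$ almost surely as $t\to\infty$.
\item[(b)] If $\Phi(x)=o(\log x)$, then $\psi^t_\omega=e^{-t}$.
\end{itemize}
In both cases, almost surely every neighborhood of $Y_\omega$ contains a point $z$ with
\[
\sup_{t\ge0}|\varphi^t_\omega(z)-Y_{\theta_t\omega}|>1 .
\]
\end{theorem}

\begin{proof}
Let $(T_n)_{n\in\mathbb Z}$ be a stationary renewal process with gaps uniform on $[1,2]$ and $T_0\le0<T_1$. Attach independent, identically distributed marks $\zeta_n\in\mathbb N$. The shift flow is ergodic, and $T_n\le2n$ for $n\ge1$. We write down polynomial coefficients. They are to be cut off outside a ball containing all points within distance $2$ of the range of $Y$. The drivers will be locally Lipschitz, so all equations are ordinary ones.

(a) Put $p=\lfloor1/\gamma\rfloor$, and let $a,b$ be the unit steps in $\R^2$. Define lattice loops by $w_1=aba^{-1}b^{-1}$ and $w_{j+1}=aw_ja^{-1}w_j^{-1}$. The signature of $w_p$ is trivial up to level $p$, since it is a commutator of length $p+1$. By induction, $\int_{w_j}f(x^1)\,\d x^2$ is the $j$th forward difference of $f$ at $0$. For $f(y)=-y^p/p!$ and $j=p$, it equals $-1$.

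Define a bounded stationary path $x$ as follows. In the first third of $[T_n,T_n+1]$, it runs $\zeta_n$ times through $w_p$ at constant speed. In the second third it rests at $0$. In the last third it retraces its steps. At all other times $x=0$. The step-$p$ lift $\mathbf x$ of $x$ stays in a bounded set. With $\zeta=\max\{\zeta_0,\zeta_1\}$, its increments on $[0,1]$ therefore have homogeneous norm at most
\[
C\min\{1,\zeta|t-s|\}\le C\zeta^\gamma|t-s|^\gamma .
\]
Let $\X$ be the lift of $x_t+(\int_0^tx^1_s\,\d s,0)$. This is a translation of $\mathbf x$ by a path with bounded Lipschitz constant, so $\|\X\|_{\gamma,[0,1]}^{1/\gamma}\le C_0\zeta$ \cite[Section 9.4]{FV10}. Choose integers $n_j\ge2^j$, increasing in $j$, with $\Phi(C_0n_j)\le2^{-j}n_j$. Let $\P(\zeta_0=n_j)$ be proportional to $1/n_j$. Then the required moment is finite, but $\E\zeta_0=\infty$. Hence $\limsup_n\zeta_n/n=\infty$ almost surely.

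Consider
\[
\d y=-y\,\d t+\d X^1,\qquad\d u=-u\,\d t,\qquad\d v=(u^2-v)\,\d t+f(y)v\,\d X^2 ,
\]
with the stationary point $Y=(x_0^1,0,0)$. Put $I_t=\int_0^tf(x^1)\,\d x^2$. This function is bounded above on $[0,\infty)$. For $n\ge1$, it equals $I_{T_1}-\zeta_n$ in the middle third of $[T_n,T_n+1]$, and $I_{T_n+1}=I_{T_1}$. Since $\psi^t=\operatorname{diag}(e^{-t},e^{-t},e^{-t+I_t})$, we get $t^{-1}\log|\psi^t|\to-1$. On the other hand, the solution starting at $(x^1_0,u_0,0)$ has
\[
v_t=u_0^2e^{-t+I_t}\int_0^te^{-s-I_s}\,\d s,\qquad\text{so}\qquad v_{T_n+1}\ge\tfrac13u_0^2e^{\zeta_n-4n-2}.
\]
This is unbounded for every $u_0\ne0$.

(b) Let $\dot X=\sum_n\zeta_n1_{[T_n,T_n+1]}$, so that $\|\X\|_{\gamma,[0,1]}\le\max\{\zeta_0,\zeta_1\}$. Choose increasing integers $n_j$ with $\log n_j\ge2^j$ and $\Phi(n_j^{1/\gamma})\le2^{-j}\log n_j$. Let $\P(\zeta_0=n_j)$ be proportional to $1/\log n_j$. The required moment is finite, but $\limsup_nn^{-1}\log\zeta_n=\infty$. Hence $\int_0^\infty e^{-2s}\,\d X_s=\infty$.

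Take $\d Z=-Z\,\d t+Z^3\,\d X$ and $Y=0$. A nonzero solution that stays in $[-1,1]$ would satisfy
\[
e^{-2t}Z_t^{-2}=Z_0^{-2}-2\int_0^te^{-2s}\,\d X_s
\]
for all $t\ge0$. This is impossible.
\end{proof}

\section{The size of the manifolds for fractional Brownian motion}\label{sec3}

Let $\X$ be the canonical lift of a $d$-dimensional fractional Brownian motion $B$ with Hurst parameter $H\in(\frac14,1)$, and let $\frac14<\gamma<H$. This is an ergodic rough path cocycle \cite{BRS17}. Assume that $V(0)=0$ and $V_0(0)=0$, and take $Y=0$. By Fernique's theorem $\Lambda$ has all moments, so Assumption \ref{ass} holds. Put
\[
\beta=\min\{1,2-2H\}.
\]

\begin{theorem}[Optimal size]\label{size}
For each of the three manifolds, the radius \eqref{radius} satisfies
\[
\P(\rho<e^{-x})\le C\exp(-cx^\beta),\qquad x\ge1 .
\]
Consequently $\log(1/\rho(\theta_t\omega))=O((\log|t|)^{1/\beta})$ almost surely as $|t|\to\infty$.

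Conversely, for every $H$ there is an equation with $\mu_1<0$ such that every $\rho$ with the properties \textup{(i)} and \textup{(ii)} of Theorem \ref{main} satisfies $\P(\rho<e^{-x})\ge\exp(-Cx^\beta)$ for $x\ge1$.
\end{theorem}

The linearization solves
\begin{equation}\label{lin}
\d\psi=A_0\psi\,\d t+\sum_{i=1}^dA_i\psi\,\d\X^i,\qquad A_i=DV_i(0).
\end{equation}
For any equation of the form \eqref{lin}, $\Psi$ has moments of all orders. For $H\le\frac12$ this is the integrability theorem for linear Gaussian RDEs \cite{CLL13,FR13}. For $H>\frac12$ it follows from Proposition \ref{poly}, with a H\"older exponent above $\frac12$, and Fernique's theorem.

We call a sequence of events $(\mathcal A_n)$ \emph{rare} if $\P(\mathcal A_n)\le C\exp(-cn^\beta)$. Finite unions of rare sequences are rare, and so is $(\bigcup_{j\ge n}\mathcal A_j)_n$. For example, the events $\{\Psi>e^{\eps n}\}$ are rare. Let $\mathcal F_I$ be the completed $\sigma$-field of the increments of $B$ within an interval $I$.

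\subsection{Large deviations for the Lyapunov exponents}

\begin{lemma}\label{block}
Let $T\in\mathbb N$ and let $f$ be $\mathcal F_{[0,T]}$-measurable, with $\E e^{\lambda|f|}<\infty$ for some $\lambda>0$. For every $\eps>0$, the events $\{|\sum_{j<n}f\circ\theta_{jT}-n\E f|>\eps n\}$ are rare.
\end{lemma}

\begin{proof}
We use the Gaussian H\"older inequality of Chen, Dafnis, and Paouris \cite[Theorem 1]{CDP15}. It concerns centered, jointly Gaussian vectors $G_j$ whose covariance matrix is at most $q$ times its block diagonal part. It states that $\E\prod_jf_j(G_j)\le\prod_j\|f_j(G_j)\|_{L^q}$ for nonnegative $f_j$.

We check the covariance condition for increments in the blocks $[jT,(j+1)T]$, $0\le j<n$. By scaling and independence of the components, we may take $T=d=1$. For a step function $g$, put
\begin{equation}\label{spec}
\|g\|^2=\E\Big(\int g\,\d B\Big)^2=c_H\int|\hat g(\xi)|^2|\xi|^{1-2H}\,\d\xi .
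\end{equation}
If $g$ is supported in $[0,1]$, then $|\int g\phi|\le C\|g\|\,\|\phi\|_{C^1[0,1]}$. To see this, extend $\phi$ to a compactly supported Lipschitz function, and apply Plancherel's identity and the Cauchy--Schwarz inequality.

Let $g_j$ be supported in $[j,j+1]$. For $|i-j|\ge2$, the covariance of $\int g_i\,\d B$ and $\int g_j\,\d B$ is
\[
H(2H-1)\iint g_i(x)g_j(y)|x-y|^{2H-2}\,\d x\,\d y .
\]
Applying the preceding bound in both variables shows that its modulus is at most $C|2H-1|\,|i-j|^{2H-2}\|g_i\|\|g_j\|$. Summing, we obtain $\|\sum_jg_j\|^2\le q\sum_j\|g_j\|^2$ with $q=Cn^{1-\beta}$. By martingale approximation and Fatou's lemma, the inequality of \cite{CDP15} thus holds with this $q$ for all nonnegative $\mathcal F_{[jT,(j+1)T]}$-measurable variables.

Choose $\lambda'>0$ so small that $a=\E\exp(\lambda'(f-\E f-\eps))<1$. Apply the inequality to the variables $\exp(\lambda'(f\circ\theta_{jT}-\E f-\eps)/q)$. By Markov's inequality, the upper deviation has probability at most $a^{n/q}$. The lower deviation follows on replacing $f$ by $-f$.
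\end{proof}

Subadditivity and Lemma \ref{block} will bound $|\psi^n|$ from above. For a lower bound we must show that the noise seldom turns a given vector into a slowly growing direction. The next lemma replaces the independence that is available in the theory of random matrix products.

\begin{lemma}\label{anti}
Let $A_0,\dots,A_d$ be complex matrices with no common invariant subspace other than the trivial ones, and let $\psi$ solve \eqref{lin}. Put $\mathcal O=\mathcal F_{(-\infty,0]}\vee\mathcal F_{[1,\infty)}$. For every $\eta>0$ there are $\sigma\in(0,1)$ and $\mathcal A\in\mathcal F_{[0,1]}$ with $\P(\mathcal A)\ge1-\eta$, such that
\[
\P\big(\mathcal A\cap\{|\langle w,\psi^1u\rangle|\le\sigma\}\,\big|\,\mathcal O\big)\le\eta
\]
for all $\mathcal O$-measurable unit vectors $u,w$.
\end{lemma}

\begin{proof}
We work on the canonical space of $B$. Let $\mathcal D$ consist of the paths $h$ with $h_0=0$ and $\dot h\in C_c^\infty((0,1),\R^d)$. It is contained in the Cameron--Martin space of the two-sided process $B$. Let $h_1,h_2,\ldots\in\mathcal D$ be orthonormal in that space, with span dense in $\mathcal D$.

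This span is dense in the Cameron--Martin space of $B|_{[0,1]}$. Indeed, an element of the first chaos of $B|_{[0,1]}$ that annihilates $\mathcal D$ corresponds to a distribution supported in $\{0,1\}$ with finite norm \eqref{spec}. Since $1-2H>-1$, this distribution is zero.

Outside one null set, the lift of $\omega+h$ is the translate of the lift of $\omega$, for all $h\in\mathcal D$ \cite[Section 15.8]{FV10}. Variation of constants gives $\psi^t_{\omega+h}=\psi^t_\omega U_t$, where
\[
\dot U_t=\sum_{i\ge1}\dot h^i_t\,(\psi^t_\omega)^{-1}A_i\psi^t_\omega\,U_t,\qquad U_0=I .
\]
Hence $\Xi_\omega(\xi)=\psi^1_{\omega+\xi_1h_1+\dots+\xi_nh_n}$ extends to an entire function of $\xi\in\C^n$.

Let $S(\omega)$ be the complex span of the matrices $\psi^1_{\omega+h}$, where $h$ ranges over the span of all the $h_j$. We show that $S(\omega)$ is almost surely the full matrix algebra. It depends only on $B|_{[0,1]}$ and is invariant under a dense space of Cameron--Martin shifts. By the Gaussian zero--one law \cite[Section 2.5]{Bog98}, it is almost surely equal to a deterministic space $S$.

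Since $\psi^1_\omega\in S$ almost surely, the support theorem \cite[Section 15.8]{FV10} shows that $S$ contains the time-one solution of \eqref{lin} for every driver $h\in\mathcal D$. Let $h$ approach a path with jumps of sizes $s_l$ in the coordinates $i_l$, at times $0<t_1<\dots<t_p<1$. We find that $S$ contains
\[
e^{A_0}\big(e^{-t_pA_0}e^{s_pA_{i_p}}e^{t_pA_0}\big)\cdots\big(e^{-t_1A_0}e^{s_1A_{i_1}}e^{t_1A_0}\big).
\]
By analyticity this holds for all real $t_l$. Differentiating in the $s_l$, we see that $e^{-A_0}S$ contains the unital algebra $\mathcal B$ generated by the matrices $e^{-tA_0}A_ie^{tA_0}$, $t\in\R$, $i\ge1$.

Let $\mathfrak g$ be the complex Lie algebra generated by $A_0,\dots,A_d$. Since $[A_0,\mathcal B]\subset\mathcal B$, we have $[\mathfrak g,\mathfrak g]\subset\mathcal B$. An irreducible linear Lie algebra satisfies $\mathfrak g\subset[\mathfrak g,\mathfrak g]+\C I$ \cite[Section 19.1]{Hum72}. Thus $\mathfrak g\subset\mathcal B$. By Burnside's theorem, $\mathcal B$ is the full matrix algebra, and so is $S$.

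We can now fix $n$ such that $\Xi_\omega(\R^n)$ spans all matrices with probability greater than $1-\eta$. Entire functions form a Polish space under locally uniform convergence. So there is a compact set $\mathcal K$ of functions with this spanning property such that $\mathcal A=\{\Xi_\omega\in\mathcal K\}$ has probability at least $1-\eta$.

Choose $R$ such that a standard Gaussian vector in $\R^n$ has norm greater than $R$ with probability at most $\eta/2$. For $\Xi\in\mathcal K$ and unit vectors $u,w$, the analytic function $\langle w,\Xi(\cdot)u\rangle$ is not identically zero, so its zero set in $\R^n$ is null. By compactness, there is $\sigma\in(0,1)$ such that, for all these $\Xi,u,w$,
\begin{equation}\label{leb}
\operatorname{Leb}\{\xi\in\R^n:|\xi|\le2R,\ |\langle w,\Xi(\xi)u\rangle|\le\sigma\}\le\eta/2 .
\end{equation}

Finally, write $B=B'+\sum_{j\le n}\xi_jh_j$, where $\xi$ is standard Gaussian and independent of $B'$. The $\sigma$-field $\mathcal O$ is generated by increments of $B'$. Condition on $B'$, and consider the set of $|\xi|\le R$ for which $\mathcal A$ occurs and $|\langle w,\psi^1u\rangle|\le\sigma$. If this set contains a point $\xi^0$, then it lies in a translate of the set in \eqref{leb}, formed with the function $\Xi\in\mathcal K$ that belongs to $\xi^0$. Its Gaussian measure is therefore at most $\eta/2$. The lemma follows.
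\end{proof}

Let $\lambda_1\ge\dots\ge\lambda_m$ be the exponents of \eqref{lin}, repeated according to multiplicity. Let $s_1\ge\dots\ge s_m$ denote singular values.

\begin{proposition}\label{LD}
For every $j$ and $\eps>0$, the events $\{|\log s_j(\psi^n)-\lambda_jn|>\eps n\}$ are rare.
\end{proposition}

\begin{proof}
Exterior powers of $\psi$ again solve equations of the form \eqref{lin}. So it suffices to treat $j=1$. Write $\mu=\lambda_1=\inf_TT^{-1}\E\log|\psi^T|$. In view of the tail of $\Psi$, it is enough to consider the times $nT$, for an integer $T$ that may depend on $\eps$. The upper bound follows from subadditivity and Lemma \ref{block}, applied to $\log|\psi^T|$ with $T$ large.

For the lower bound, choose a unitary basis of $\C^m$ in which all $A_i$ are block triangular, with irreducible diagonal blocks. The top exponent is the largest of the top exponents of the diagonal blocks \cite[Lemma 3.6]{FK83}, and $|\psi^n|$ dominates the norm of each block. We may therefore assume that Lemma \ref{anti} applies.

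Choose $M\ge1$ with $\E(\log\Psi-M)^+\le\eps$. Take $\sigma$ and $\mathcal A$ from Lemma \ref{anti} with $\eta=\eps/M$. Then choose $T\geq2$ with $|\mu|+|\log\sigma|\le\eps T$. Fix a unit vector $u_0$ and put
\[
u_j=\frac{\psi_{0,jT}u_0}{|\psi_{0,jT}u_0|},\qquad f_j=\log|\psi_{jT+1,(j+1)T}|,\qquad S_j=\sum_{jT\le l<(j+1)T}\log\Psi\circ\theta_l .
\]
Let $w_j$ be a top right singular vector of $\psi_{jT+1,(j+1)T}$, chosen as a measurable function of that matrix. Call $j$ \emph{bad} if $|\langle w_j,\psi_{jT,jT+1}u_j\rangle|\le\sigma$. If $j$ is not bad, then $\log|\psi_{jT,(j+1)T}u_j|\ge f_j+\log\sigma$. In every case this logarithm is at least $-S_j\ge f_j-2S_j$. Hence
\begin{equation}\label{lower}
\log|\psi^{nT}u_0|\ge\sum_{j<n}f_j+n\log\sigma-2MT\,\#\{j<n\text{ bad}\}-2\sum_{l<nT}(\log\Psi\circ\theta_l-M)^+ .
\end{equation}

The event that $j$ is bad and $\theta_{jT}\omega\in\mathcal A$ belongs to $\mathcal F_{(-\infty,(j+1)T]}$. By Lemma \ref{anti}, its conditional probability given $\mathcal F_{(-\infty,jT]}$ is at most $\eta$. By the Azuma--Hoeffding inequality, at most $2\eta n$ of these events with $j<n$ occur, outside a rare event. By Lemma \ref{block}, outside a further rare event,
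\[
\#\{j<n:\theta_{jT}\omega\notin\mathcal A\}\le2\eta n,\qquad\sum_{j<n}f_j\ge n\big((T-1)\mu-\eps T\big),
\]
and the last sum in \eqref{lower} is at most $2\eps nT$. Then \eqref{lower} gives $\log|\psi^{nT}|\ge nT(\mu-14\eps)$.
\end{proof}

\subsection{The tail of the radius}
We now control the Oseledets spaces, by making the argument of Ruelle \cite{Rue79} quantitative. See \cite{DK16} for the use of large deviations in this context.

\begin{proposition}\label{pesin}
For every $\eps>0$, the events $\{K_\eps>e^n\}$ are rare.
\end{proposition}

\begin{proof}
Fix $j$ with $g=\lambda_j-\lambda_{j+1}>0$. Let $E^+$ be the sum of the Oseledets spaces with exponent at least $\lambda_j$, and let $E^-$ be the sum of the others. We may assume $\eps<g/20$ for all such $j$. Put $M_{a,b}=\bigwedge^j\psi_{a,b}$ and $\Sigma=\lambda_1+\dots+\lambda_j$. Let $f$ be a unit $j$-vector representing $E^+_\omega$, and let $f_n$ be a top left singular vector of $M_{-n,0}$.

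Since $M_{-n-1,0}=M_{-n,0}M_{-n-1,-n}$, we have
\[
\sin\angle(f_n,f_{n+1})\le\frac{s_2(M_{-n,0})}{s_1(M_{-n,0})}\,\Psi(\theta_{-n-1}\omega)^{2j}.
\]
By Proposition \ref{LD} and stationarity, this is at most $e^{-gn/2}$ outside a rare event. Moreover $\sin\angle(f_n,f)\to0$ almost surely. Indeed, $M_{-n,0}$ maps a unit vector to a multiple of $f$ of length $e^{\Sigma n+o(n)}$, whereas $s_2(M_{-n,0})=e^{(\Sigma-g)n+o(n)}$. Summing the angles, we get $\sin\angle(f_n,f)\le Ce^{-gn/2}$ outside a rare event.

Factor $M_{-n,n}=M_{0,n}M_{-n,0}$. Outside a rare event it follows that
\[
|M_{-n,n}|\le|M_{-n,0}|\big(|M_{0,n}f|+Ce^{-gn/2}|M_{0,n}|\big).
\]
Proposition \ref{LD}, applied to the three operator norms, yields $|M_{0,n}f|\ge e^{(\Sigma-4\eps)n}$ outside a rare event. The left-hand side is the product of the singular values of $\psi^n|_{E^+}$. The largest $j-1$ of them are bounded by $s_1(\psi^n),\dots,s_{j-1}(\psi^n)$. Thus, outside a rare event,
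\begin{equation}\label{fast}
|\psi^nv|\ge e^{(\lambda_j-5\eps)n}|v|\qquad\text{for all }v\in E^+_\omega .
\end{equation}
Use stationarity and the invariance of $E^+$, and then repeat the argument for the inverse cocycle. Outside a rare event we obtain
\begin{equation}\label{both}
\big|\psi^{-n}|_{E^+}\big|\le e^{-(\lambda_j-5\eps)n},\qquad\big|\psi^n|_{E^-}\big|\le e^{(\lambda_{j+1}+5\eps)n}.
\end{equation}
The corresponding bounds for $E^+=\R^m$, $j=m$, and for $E^-=\R^m$, $j=0$, are part of Proposition \ref{LD}.

For unit vectors $v^\pm\in E^\pm$ and large $n$, \eqref{fast} and \eqref{both} give $|\psi^n|\,|v^+-v^-|\ge\frac12e^{(\lambda_j-5\eps)n}$. Hence, outside a rare event, the projection onto $E^+$ along $E^-$ has norm at most $e^{Cn}$. Each $\pi^i$ is a difference of two such projections, where $0$ and $I$ are allowed. Each $E^i$ is the intersection of a space $E^+$ and a space $E^-$. So, outside a rare event, $|\pi^i|\le e^{Cn}$ and
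\[
\big|\psi^t|_{E^i}\big|\le e^{\mu_it+5\eps|t|},\qquad\Psi(\theta_t\omega)\le e^{\eps|t|}\qquad\text{for all integers }t\text{ with }|t|\ge n .
\]
By Lemma \ref{block}, also $\prod_{|l|\le n}\Psi(\theta_l\omega)\le e^{Cn}$ outside a rare event. Together these bounds give $K_{6\eps}\le e^{Cn}$. Since $\eps$ is arbitrarily small and $C$ is a constant, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{size}]
Let $\bar L(\omega)=\sup_{s\in[0,1]}L(\theta_s\omega)^N$, with $L$ as in \eqref{radius}. By Remark \ref{moments} and \eqref{Kshift}, $\bar L\le(L\cdot L\circ\theta_1)^C$. Proposition \ref{pesin} and the moments of $\Lambda$ and $\Psi$ give $\P(\bar L>e^x)\le Ce^{-cx^\beta}$. By stationarity,
\[
\P(\ell>e^x)\le\sum_{n\in\mathbb Z}\P\big(\bar L>e^{x+\eps(|n|-1)}\big)\le Ce^{-cx^\beta},
\]
with new constants. This is the tail bound, since $\rho=\ell^{-C}$. The almost sure bound follows from the Borel--Cantelli lemma, because $t\mapsto\log\ell(\theta_t\omega)$ is $\eps$-Lipschitz.
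\end{proof}

\subsection{Examples}
In the following examples $d=1$ and $\mu_1<0$. By the proof of Corollary \ref{stab}, if the solution starting at $z$ explodes, then $\rho(\omega)\le2|z-Y_\omega|$ for every $\rho$ satisfying (i) and (ii) of Theorem \ref{main}. The first two examples complete the proof of Theorem \ref{size}.

\begin{example}
Let $H\ge\frac12$ and $\d Z=(Z^2-Z)\,\d t+Z\,\d\X$. Then $\psi^t=e^{-t+B_t}$, and the solution starting at $z>0$ explodes if $z\int_0^\infty\psi^t\,\d t>1$. By Jensen's inequality,
\[
\int_0^\infty\psi^t\,\d t\ge\exp\Big(-x-1+\int_x^{x+1}B_t\,\d t\Big).
\]
The last integral is a centered Gaussian variable with variance of order $x^{2H}$. It exceeds $2x+2$ with probability at least $\exp(-Cx^{2-2H})$. On that event $\rho<e^{-x}$.
\end{example}

\begin{example}
Let $H<\frac12$. We use stabilization by rotating noise, as in \cite{ACW83}. In $\R^2$, let $A=\operatorname{diag}(1,-3)$, let $J$ be the rotation by $\pi/2$, and consider
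\[
\d Z=(AZ+|Z|^2Z)\,\d t+\sigma JZ\,\d\X .
\]
Then $\psi^t=e^{\sigma B_tJ}U_t$, where $\dot U=A(t)U$ and $A(t)=e^{-\sigma B_tJ}Ae^{\sigma B_tJ}$. The entries of $A(t)+I$ are $\pm2\cos2\sigma B_t$ and $\pm2\sin2\sigma B_t$. As $\sigma\to\infty$,
\[
\E\Big|\int_0^te^{2i\sigma B_s}\,\d s\Big|^2=\int_0^t\!\!\int_0^te^{-2\sigma^2|s-s'|^{2H}}\,\d s\,\d s'\longrightarrow0 .
\]
Since $|A(t)|=3$, it follows that $U_1\to e^{-1}I$ in probability and that $\E\log|\psi^1|\to-1$. Fix $\sigma$ so large that $\mu_1\le\E\log|\psi^1|<0$.

There is $\eta>0$ such that $|A(t)-A|\le\frac14$ whenever $|B_t|\le\eta$. On the event $\sup_{[0,T]}|B|\le\eta$, the cone $\{|u_2|\le u_1\}$ is invariant for $\dot u=A(t)u$ up to time $T$, and $\dot u_1\ge u_1/2$ in this cone. So $|\psi^te_1|\ge e^{t/2}$ for $t\le T$. For $T\ge1$ this event has probability at least $e^{-CT}$, by scaling and the small ball bound $\P(\sup_{[0,1]}|B|\le a)\ge\exp(-Ca^{-1/H})$ for bounded $a$ \cite{MR95}. The solution of the nonlinear equation is
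\[
Z_t=\psi^tz\Big(1-2\int_0^t|\psi^sz|^2\,\d s\Big)^{-1/2}.
\]
On the event above it explodes for $z=e^{-T/2}e_1$. Taking $T=2x+2$ gives $\P(\rho<e^{-x})\ge e^{-Cx}$.
\end{example}

\begin{example}\label{norate}
Theorem \ref{size} fails for general random stationary points, even for $H=\frac12$. Let $y$ be the stationary solution of
\[
\d y=b(y)\,\d t+\d B,\qquad b(y)=-y/(1+y^2),
\]
realized on its own path space. Its marginal law is the Cauchy distribution. Add the equation $\dot z=a(y)z+z^2$, where $a$ is smooth, equals $1$ outside $[-R,R]$, and satisfies $\E a(y_0)<0$.

For $Y=(y_0,0)$, the variable $\Lambda$ has all moments. The exponents are $\E a(y_0)$ and $\E b'(y_0)=-2\E b(y_0)^2$, and both are negative. For large $x$, the event that $|y_0|>R+3x$ and $\sup_{[0,x]}|B|\le x$ has probability at least $c/x$. On this event $|y|\ge R$ throughout $[0,x]$, so the solution starting at $(y_0,2e^{-x})$ explodes. Hence $\P(\rho\le4e^{-x})\ge c/x$.
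\end{example}

\end{document}
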